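\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\jn}{\langle\nabla\rangle}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\sA}{\mathsf A}
\newcommand{\sS}{\mathsf S}
\newcommand{\rme}{\mathrm e}
\allowdisplaybreaks

\begin{document}

\title[Nonlinear fluctuations of the Ising--Kac--Kawasaki equation]{Nonlinear Fluctuations of the Ising--Kac--Kawasaki Equation: Sharp Threshold and Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

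\begin{abstract}
We consider the one-dimensional fluctuating Ising--Kac--Kawasaki equation in the critical scaling of Giacomin, Lebowitz and Presutti, with Kac parameter $\gamma$ and Stratonovich noise of correlation length $\delta^{1/3}$. For the square-root noise coefficient and every value of the temperature parameter, the solutions converge in $L^2$ to the conjectured stochastic Cahn--Hilliard limit if and only if $\delta\gg\gamma^2$. Below this threshold the critical temperature must be renormalized. After renormalization the Cahn--Hilliard limit holds for all $\delta\geq\gamma^{4-\theta}$, $\theta>0$, that is, down to the lattice spacing up to an arbitrarily small power. Finally, removing the correlation at fixed $\gamma$ gives a constant limit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the Ising--Kac model, spins interact weakly over a long range $\gamma^{-1}$. The Kawasaki dynamics of this model conserves the magnetization, and Giacomin, Lebowitz and Presutti \cite[Section 7]{GLP} described its fluctuations by a conservative stochastic PDE. In the critical scaling, and on the torus $\T=\R/\mathbb Z$, the equation takes the form
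\begin{equation}\label{IKK}
\partial_tu=\gamma^{-2/3}\Big[\px^2u-\beta\,\px\big((1-\gamma^{2/3}u^2)\,J_{\gamma^{1/3}}*\px u\big)\Big]-\sqrt2\,\px\big(\sigma(\gamma^{1/3}u)\circ\xi_\delta\big).
\end{equation}
Here $J_{\gamma^{1/3}}=\gamma^{-1/3}J(\gamma^{-1/3}\cdot)$ is the Kac kernel and $\beta$ is the inverse temperature. In \cite{GLP} the equation is posed on the line, $\sigma(m)=\sqrt{1-m^2}$, and the noise is a space-time white noise $\xi$. The conjecture made there is that, for $\beta=1+a\gamma^{2/3}$ and $\gamma\to0$, the solution converges to the solution $u^a$ of the stochastic Cahn--Hilliard equation
\begin{equation}\label{CH}
\partial_tu=\px^2\Big[\frac13u^3-au-\frac D2\px^2u\Big]-\sqrt2\,\px\xi,\qquad u(0)=u_0,\qquad D=\int x^2J(x)\,dx .
\end{equation}

With white noise, \eqref{IKK} is supercritical and has no solution theory. Wu \cite{Wu} formulated the problem with the Stratonovich noise
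\[
\xi_\delta=\eta_\delta*\xi,\qquad \eta_\delta=\delta^{-1/3}\eta(\delta^{-1/3}\cdot),
\]
and we keep this formulation. Denote the solution by $u_{\gamma,\delta}$. Theorem 1.1 of \cite{Wu} gives $u_{\gamma,\delta}\to u^a$ in $L^2([0,T]\times\T)$, in probability,\footnote{The cubic coefficient is printed as $1$ in the statement of that theorem. The expansion in \cite[Section 3.2]{Wu} gives $1/3$, which is the correct value.} under three restrictions. The parameter $a$ is negative, so the double-well case is excluded. The square root is replaced by a smooth function. The convergence holds only along an unspecified sequence $(\gamma_n,\delta_n)$, obtained by a diagonal argument. An explicit joint scaling and the square-root case are left open in \cite[Remark 4.5 and Appendix B]{Wu}.

We remove all three restrictions and determine exactly which sequences $(\gamma_n,\delta_n)$ are admissible. We then go beyond the admissible range by renormalizing the temperature. In the variables of \eqref{IKK} the Kac range is $\gamma^{1/3}$ and the spacing of the underlying lattice is $\gamma^{4/3}$. Thus the noise is correlated over the Kac range when $\delta=\gamma$, and over one lattice spacing when $\delta=\gamma^4$.

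\subsection{Main results}
Throughout, $T>0$ is fixed, and $J,\eta\in C_c^\infty((-\frac12,\frac12))$ are even, nonnegative and of integral one. We call a coefficient \emph{regular} if $\sigma(m)=s(1-m^2)$ with $s\in C^\infty([0,1])$ and $s(0)=0$. Limits are taken along an arbitrary sequence of parameters $(\gamma,\delta,\beta)$ with $\gamma,\delta\to0$, whose index we suppress.

\begin{description}
\item[Assumption (A)] Either $\sigma(m)=\sqrt{1-m^2}$, or $\sigma$ is a fixed regular coefficient with $\sigma(0)=1$. The initial data $u_{\gamma,0}$ are $\mathcal F_0$-measurable, and

(i) $|u_{\gamma,0}|\leq\gamma^{-1/3}$ almost surely;

(ii) $\|(1-\gamma^{2/3}\px^2)^{-1/2}u_{\gamma,0}\|_{L^2}$ is bounded in probability;

(iii) $u_{\gamma,0}\to u_0$ in $H^{-1}(\T)$ in probability.
\end{description}
The entropy assumption of \cite{Wu} implies $\sup_\gamma\E\|u_{\gamma,0}\|_{L^2}^2<\infty$, by \cite[Lemma 3.1]{Wu}. Hence all data and coefficients considered there are covered. Our first result decides the conjecture in the topology of \cite{Wu}, for every joint scaling.

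\begin{theorem}\label{thm1}
Assume (A), let $a\in\R$, and let $\beta=1+a\gamma^{2/3}$. Then
\[
\|u_{\gamma,\delta}-u^a\|_{L^2([0,T]\times\T)}\to0\ \text{ in probability}\qquad\text{if and only if}\qquad \gamma^2/\delta\to0 .
\]
\end{theorem}

For smaller $\delta$ the critical temperature moves. Put
\begin{equation}\label{kappa}
\kappa=\|\eta\|_{L^2}^2\,(\gamma^4/\delta)^{1/3},
\end{equation}
and let $u^{-\infty}$ denote the constant $\int_\T u_0$.

\begin{theorem}\label{thm2}
Assume (A), let $\theta\in(0,1)$, and let $\delta\geq\gamma^{4-\theta}$. There is a deterministic number
\[
\beta_c(\gamma,\delta)=1+\kappa+O(\kappa^2+\gamma),
\]
independent of the initial data and given by the finite recursion \eqref{picard}--\eqref{betac}, with the following property. If $\beta\to1$ and $\gamma^{-2/3}(\beta-\beta_c)\to a\in[-\infty,\infty)$, then
\[
\|J_{\gamma^{1/3}}*u_{\gamma,\delta}-u^a\|_{L^2([0,T]\times\T)}\to0\quad\text{in probability}.
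\]
If $a\in\R$, then also $\|u_{\gamma,\delta}-u^a\|_{L^\infty([0,T];H^{-1})}\to0$ in probability.
\end{theorem}

For $\beta=1+a\gamma^{2/3}$ we have $\gamma^{-2/3}(\beta-\beta_c)=a-\gamma^{-2/3}\kappa(1+O(\kappa))+O(\gamma^{1/3})$. This gives the following consequence, which shows that a weaker topology does not remove the threshold $\gamma^2$.

\begin{corollary}\label{cor}
Assume (A), $\delta\geq\gamma^{4-\theta}$ and $\beta=1+a\gamma^{2/3}$. If $\|\eta\|_{L^2}^2(\gamma^2/\delta)^{1/3}\to\lambda\in[0,\infty]$, then $J_{\gamma^{1/3}}*u_{\gamma,\delta}\to u^{a-\lambda}$ in $L^2([0,T]\times\T)$ in probability.
\end{corollary}

The last result shows that some lower bound on $\delta$ is needed for any bounded choice of $\beta$. In particular, the conjecture is false if the white-noise equation is read as the limit $\delta\to0$ at fixed $\gamma$.

\begin{theorem}\label{thm3}
Let $\sigma(m)=\sqrt{1-m^2}$, $\gamma\in(0,1]$, $0<\beta\leq\beta_0$ and $0<\delta\leq\gamma^8$. For every deterministic datum with $|u_{\gamma,0}|\leq\gamma^{-1/3}$ and every $\varphi\in L^2([0,T]\times\T)$,
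\[
\E\Big|\int_0^T\!\!\int_\T\Big(u_{\gamma,\delta}-\int_\T u_{\gamma,0}\Big)\varphi\,dx\,dt\Big|\leq C(\beta_0,J,T)\,(\delta/\gamma^8)^{1/12}\,\|\varphi\|_{L^2}.
\]
\end{theorem}

Two questions are not settled here. In the window $\gamma^8\lesssim\delta\leq\gamma^{4-o(1)}$ we show that the $L^2$ norm diverges, but we do not identify the weak limit. We also do not treat the equation on the whole line.

\subsection{Key ideas and technical comments}
Write $\ep=\gamma^{1/3}$ and $m=\ep u$.

\textbf{The threshold.} Below the Kac range, $m$ looks like $\ep^2$ times a white noise smoothed at scale $\delta^{1/3}$. Its variance is approximately $\kappa$, so the mobility $1-m^2$ averages to about $1-\kappa$. This changes the linear drift by $\ep^{-2}\kappa\,\px^2u$, which is negligible exactly when $\delta\gg\gamma^2$. As $\delta$ approaches $\gamma^4$, arbitrarily many of the quantities $\ep^{-2}\kappa^j$ diverge, and a Gaussian approximation of the small scales no longer suffices.

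\textbf{Correctors.} For each constant background $r$ we construct a stationary field $Z(r)$ which describes the small scales to high order in $\kappa$. It belongs to a finite sum of Wiener chaoses. We work with a norm on chaos kernels which is stable under products and heat convolutions, so no diagrams need to be estimated individually.

\textbf{Local equilibrium.} We extract a slow variable $\rho$ from $m$ by a linear filter. We then prove that $m-Z(\rho)$ is essentially of size $\ep^3$ in $L^2$, by an $H^{-1}$ estimate. This replaces the entropy estimate of \cite{Wu}, which diverges as $\delta\to0$. The singular part of the Stratonovich correction enters only through its monotonicity, which is why the square root causes no difficulty.

\textbf{Low frequencies.} Inserting $m\approx Z(\rho)$ into \eqref{IKK} gives a Galerkin-type Cahn--Hilliard equation with a small forcing. Its cubic term yields a priori bounds for either sign of $a$.

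\subsection{Comments on the literature}
\textbf{Dynamical Ising--Kac models.} For the Glauber dynamics, the critical fluctuations were identified in \cite{BPRS,FR} for $d=1$, in \cite{MW} for $d=2$, and in \cite{GMW} for $d=3$. For $d\geq2$ the temperature has to be shifted, as it is for the continuum models of \cite{HX}. Those shifts reflect the renormalization of the limit equation, whereas \eqref{CH} needs none. For the lattice Kawasaki dynamics in $d=1$, Iberti \cite{Ib} obtained a conditional result, and the recent preprint of Zhang \cite{Zh} derives the Cahn--Hilliard limit. That work uses reversibility and the explicit canonical Gibbs measures. These are not available for \eqref{IKK}, for which \cite{Wu} is the only earlier convergence result known to us.

\textbf{Conservative stochastic PDEs.} The solution theory for square-root coefficients is due to Fehrman and Gess \cite{FG}. It was extended to \eqref{IKK} by Wang, Wu and Zhang \cite{WWZ}. Gaussian fluctuations under joint scalings are studied in \cite{DFG,CF}. Theorem \ref{thm3} may be compared with the rigidity of the white-noise Dean--Kawasaki equation \cite{KLR}, although the statement and the mechanism differ.

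\textbf{Methods.} Our local equilibrium estimate plays the role of the Boltzmann--Gibbs principle \cite{BR}. Its proof adapts the $H^{-1}$ method of Funaki and Spohn \cite{FS} and the two-scale expansion used by Armstrong and Dario \cite{AD} for gradient interface models. The treatment of the low frequencies follows the splitting of Da Prato and Debussche \cite{DD}. Theorem \ref{thm3} uses the variational formula of Bou\'e, Budhiraja and Dupuis \cite{BD}.

\subsection{Structure of the paper}
Section \ref{s2} fixes notation and recalls the well-posedness results. Section \ref{s3} constructs the correctors and $\beta_c$, and Section \ref{s4} contains the uniform estimates. Section \ref{s5} proves Theorem \ref{thm2} and the sufficiency in Theorem \ref{thm1}. The necessity and Theorem \ref{thm3} are proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Notations}
The norm and inner product of $L^2(\T)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. In $L^pH^s$ and $L^pL^q$ the first exponent refers to time. Frequencies $k$ range over $2\pi\mathbb Z$. We set
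\[
\ep=\gamma^{1/3},\qquad\ell=\delta^{1/3},\qquad\nabla=\ep\px,\qquad\jn=(1-\nabla^2)^{1/2}.
\]
Note the factor $\ep$ in $\nabla$. We also write $J$ for convolution with $J_{\gamma^{1/3}}$, whose symbol is $\hat J(\ep k)$, and we put $K=J^2$. The function $\hat J$ is Schwartz, and
\begin{equation}\label{symbols}
1-\hat J(p)\asymp\min(p^2,1),\qquad1-\hat J(p)=\tfrac D2p^2+O(p^4),\qquad\omega(p):=p^2+\hat J(p)^2\asymp1+p^2 .
\end{equation}
``With high probability'' means with probability tending to one.

\subsection{The noise}
Let $W$ be the cylindrical $(\mathcal F_t)$-Wiener process with $\xi=\partial_tW$. We extend it independently to negative times and include the extension in $\mathcal F_0$. Write $W_\delta=\eta_\delta*W=\sum_j\mathsf f_jB^j$ with independent Brownian motions $B^j$. Then
\[
F_1:=\sum_j\mathsf f_j^2=\sum_k\hat\eta(\ell k)^2=\ell^{-1}\|\eta\|^2_{L^2},\qquad\sum_j\mathsf f_j\,\px\mathsf f_j=0,\qquad\sum_j(\px\mathsf f_j)^2=\ell^{-3}\|\eta'\|^2_{L^2}.
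\]
In particular $F_1\geq\ell^{-1}$ and $\kappa=\ep^4F_1$.

\subsection{Well-posedness}
In terms of $m=\ep u_{\gamma,\delta}$, the It\^o form of \eqref{IKK} is
\begin{equation}\label{meq}
dm=\ep^{-4}\nabla\big[\nabla A(m)-\beta(1-m^2)\nabla Jm\big]dt-\sqrt2\,\nabla\big(\sigma(m)\,dW_\delta\big),
\end{equation}
where
\[
A(m)=m+\kappa G(m),\qquad G(m)=\int_0^m\sigma'(r)^2\,dr .
\]

\begin{theorem}[\cite{WWZ,Wu}]\label{wp}
Fix $\gamma,\delta,\beta$ and an initial datum with values in $[-1,1]$.

(i) If $\sigma$ is regular, \eqref{meq} has a pathwise unique, probabilistically strong, weak solution with $|m|\leq1$ and $m\in L^2H^1$.

(ii) If $\sigma(m)=\sqrt{1-m^2}$, it has a unique renormalized kinetic solution. This solution is the limit in probability, in $L^2L^2$, of the solutions in (i) along a uniformly bounded sequence of regular coefficients converging to $\sigma$ in $C^1_{\rm loc}((-1,1))$.
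\end{theorem}

Part (i) is \cite[Theorem 2.3]{Wu}. Part (ii) is \cite[Theorem 1.3]{WWZ}, together with the construction of the solution in \cite[Section 7]{WWZ}. The approximations are tight in $L^1L^1$, their limit points are kinetic solutions, and pathwise uniqueness gives convergence in probability \cite[Lemma 1.1]{GK}. Since $|m|\leq1$, convergence in $L^1L^1$ and in $L^2L^2$ are equivalent.

For $a\in\R$ and $u_0\in H^{-1}$, equation \eqref{CH} has a unique distributional solution $u^a$ with paths in $C([0,T];H^{-1})\cap L^4L^4$. This is the standard $H^{-1}$ theory after subtraction of the stochastic convolution; see \cite{DD} and \cite[Section 2.2]{Zh}.

\textbf{Reduction to regular coefficients.} Let $\sigma_*$ be the coefficient in Assumption (A). Up to the end of Section \ref{s61}, we study \eqref{meq} with a regular coefficient $\sigma$ which may vary along the sequence, subject only to
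\begin{equation}\label{sig}
\sup_{[-1,1]}|\sigma|\leq C,\qquad\|\sigma-\sigma_*\|_{C^1([-1/2,1/2])}\leq\ep^{10}.
\end{equation}
Each convergence that we prove says that $u_{\gamma,\delta}$ (jointly with $u^a$) lies in a certain open set for the $L^2L^2$ topology with probability tending to zero. This includes the $L^\infty H^{-1}$ statement, because that norm is lower semicontinuous. Since $\sigma$ is arbitrary, the convergence is uniform over \eqref{sig}. It therefore passes to the square root, by Theorem \ref{wp}(ii) and the portmanteau theorem.

\section{Stationary correctors}\label{s3}

In Sections \ref{s3}--\ref{s5} the hypotheses of Theorem \ref{thm2} are in force, so that $\ep^4\leq\kappa\lesssim\ep^\theta$, and $\ep$ is small. Let $\nu>0$ be small in terms of $\theta$. We write
\[
X\preceq Y\quad\text{if}\quad X\leq C\ep^{-C'\nu}Y\quad\text{with $C'$ independent of $\nu$}.
\]
No constant depends on $\ep$, on $\ell$, or on the choice of $\sigma$ in \eqref{sig}. Let $P$ be the Fourier projection onto $|k|\leq N:=\ep^{-1-\nu}$. A function is \emph{band-limited} if its frequencies satisfy $|k|\leq CN$.

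\subsection{An algebra of stationary fields}
By a \emph{field} we mean a finite sum of multiple Wiener integrals
\[
F(t,x)=\sum_{n=0}^{n_0}\int f_n(t-s_1,x-y_1;\dots;t-s_n,x-y_n)\,\xi(ds_1dy_1)\cdots\xi(ds_ndy_n),
\]
whose kernels are symmetric and vanish if a time argument is negative. The degree $n_0$ is always bounded in terms of $\theta$. Fields are adapted, and stationary in $(t,x)$. Let $\hat f_n(\mathbf t,\mathbf k)$ be the Fourier transform of $f_n$ in the space variables. A Fourier multiplier acts on it through the total frequency $k_1+\dots+k_n$.

Define the probability distribution $\pi(k)=\hat\eta(\ell k)^2/F_1$, and put $\pi(\mathbf k)=\prod_i\pi(k_i)$ and $b_0=\frac12\inf\omega$. Let $\|F\|_*$ be the least constant such that $|f_0|\leq\|F\|_*$ and
\[
\big\|\rme^{b_0\max_it_i/\ep^4}\hat f_n(\mathbf t,\mathbf k)\big\|_{L^2(d\mathbf t)}\leq\|F\|_*\,\pi(\mathbf k)^{1/2}\qquad\text{for all }n\geq1\text{ and }\mathbf k.
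\]
Define $\|F\|_\circ\leq\|F\|_*$ in the same way without the exponential weight. For a positive even symbol $L$ set
\[
\cI_LF(t)=\int_{-\infty}^t\rme^{-(t-s)L}F(s)\,ds,\qquad\cM_LF(t)=-\sqrt2\int_{-\infty}^t\rme^{-(t-s)L}\big(F(s)\,dW_\delta(s)\big).
\]
Finally let $\cA=\ep^{-4}(K-\nabla^2)$, whose symbol is $\ep^{-4}\omega(\ep k)$.

\begin{lemma}\label{alg}
Let $F$ and $H$ be fields.
\begin{enumerate}
\item[(a)] $\|FH\|_*\lesssim\|F\|_*\|H\|_*$, and likewise for $\|\cdot\|_\circ$.
\item[(b)] $\|\jn^2\cI_\cA F\|_*\lesssim\ep^4\|F\|_*$ and $\|\jn\cM_\cA F\|_*\lesssim\sqrt\kappa\,\|F\|_*$.
\item[(c)] $\|L^{1/2}\cM_LF\|_\circ\lesssim\ep^{-2}\sqrt\kappa\,\|F\|_\circ$. If $\E F=0$, then $\|L^{1/2}\cI_LF\|_\circ\lesssim\ep^2\|F\|_*$.
\item[(d)] $\E F^2\lesssim\|F\|_\circ^2$. If $\E F=0$, then $\E|\hat F(t,k)|^2\lesssim\ep^4\kappa^{-1}\|F\|_\circ^2$ for all $k$.
\item[(e)] Let $\E F=\E H=0$, $H=PH$ and $\|F\|_\circ,\|H\|_\circ\leq\sqrt\kappa$. Then $\operatorname{Var}\widehat{FH}(t,k)\lesssim\ep^8N$. If in addition $\|F\|_*\leq\kappa$, then for $k\neq0$
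\[
\E\big|\widehat{\cI_L(FH)}(t,k)\big|^2\lesssim\ep^{12}\big(NL(k)^{-1}+N^2L(k)^{-2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Symmetrization does not increase the quantities to be bounded, so we may use unsymmetrized kernels.

(a) By the product formula \cite[Proposition 1.1.3]{Nu}, the kernels of $FH$ are linear combinations of contractions $f_n\otimes_rh_{n'}$. The Cauchy--Schwarz inequality in the contracted times gives
\begin{equation}\label{contr}
\big\|\widehat{f_n\otimes_rh_{n'}}(\cdot,\mathbf p,\mathbf p')\big\|_{L^2}\leq\sum_{\mathbf j\in(2\pi\mathbb Z)^r}\|\hat f_n(\cdot,\mathbf p,\mathbf j)\|_{L^2}\,\|\hat h_{n'}(\cdot,\mathbf p',-\mathbf j)\|_{L^2}.
\end{equation}
The same holds with the weights inserted. Now use $\sum_{\mathbf j}\pi(\mathbf j)=1$.

(b), (c) With $k$ the total frequency, the kernels of $\cI_LF$ and $\cM_LF$ are
\[
\int_0^\infty\rme^{-sL(k)}\hat f_n(\mathbf t-s,\mathbf k)\,ds\qquad\text{and}\qquad-\sqrt2\,\rme^{-t_0L(k)}\hat\eta(\ell k_0)\hat f_n(\mathbf t-t_0,\mathbf k).
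\]
A shift by $s$ multiplies the weight by $\rme^{b_0s/\ep^4}$. Moreover $\omega(p)-b_0\asymp1+p^2$ and $\hat\eta(\ell k_0)^2=\ep^{-4}\kappa\,\pi(k_0)$. Minkowski's inequality for the first kernel, and integration in $t_0$ for the second, give (b) and the first part of (c).

For $n\geq1$ and $s<s'$, the function $\hat f_n(\mathbf t-s',\mathbf k)$ vanishes unless every $t_i\geq s'$. Hence
\begin{equation}\label{shift}
\big|\big(\hat f_n(\cdot-s,\mathbf k),\hat f_n(\cdot-s',\mathbf k)\big)_{L^2}\big|\leq\rme^{-b_0|s-s'|/\ep^4}\|F\|_*^2\,\pi(\mathbf k).
\end{equation}
Since $\iint_{\R_+^2}\rme^{-(s+s')L-b_0|s-s'|/\ep^4}ds\,ds'\lesssim\ep^4/L$, the second part of (c) follows.

(d) We have $\E|\hat F(t,k)|^2=\sum_nn!\sum_{k_1+\dots+k_n=k}\|\hat f_n(\cdot,\mathbf k)\|_{L^2}^2$. For $n\geq1$ the convolution power $\pi^{*n}$ is a probability distribution bounded by $1/F_1=\ep^4/\kappa$.

(e) In \eqref{contr} the total frequency of $h_{n'}$ is at most $N$ in modulus. The terms with $r=0$ therefore contribute at most $C\kappa^2N/F_1^2=C\ep^8N$ to the variance. For $r\geq1$ the sum over $\mathbf j$ gains the factor $\min(1,N/F_1)$. A nonconstant term of this kind thus contributes at most
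\[
C\|F\|_\circ^2\,\kappa\,\min(1,N/F_1)^2F_1^{-1}.
\]
This is $O(\ep^8N)$ in general, and $O(\ep^{12}N^2)$ if $\|F\|_\circ\leq\kappa$. Now apply $\cI_L$. For $r\geq1$, Minkowski's inequality gives the factor $L^{-2}$. For $r=0$, the inner product of two shifts of $f_n\otimes h_{n'}$ factorizes, and \eqref{shift} gives the factor $\ep^4/L$.
\end{proof}

Every field used below is built from constants by a bounded number of sums, products, Fourier multipliers and operators $\cI_L$, $\cM_L$. All symbols are bounded by $\ep^{-C}(1+|k|)^C$, and $L\gtrsim1$ on the modes involved.

\begin{lemma}\label{sup}
For each such field, with high probability,
\begin{equation}\label{supbd}
|F(t,x)|<\ep^{-\nu}(\E F^2)^{1/2}+\ep^{10}\qquad\text{for all }(t,x)\in[0,T]\times\T .
\end{equation}
\end{lemma}

\begin{proof}
All moments are equivalent on a finite sum of chaoses \cite[Section 1.4]{Nu}. Since $\ell\geq\ep^4$, we have $\sum_k|k|^j\hat\eta(\ell k)^2\leq\ep^{-C_j}$ for every $j$. By induction on the construction,
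\[
\|\px^jF(t,x)\|_{L^2(\Omega)}\leq\ep^{-C_j},\qquad\|\px^jF(t,x)-\px^jF(t',x)\|_{L^2(\Omega)}\leq\ep^{-C_j}|t-t'|^{1/2}.
\]
For products this follows from H\"older's inequality. For $\cI_L$ and $\cM_L$ it follows from the linear equations that they solve. By Kolmogorov's criterion, $F$ oscillates by less than $\ep^{10}$ on the cells of a grid of mesh $\ep^{C}$, with high probability, if $C$ is large. On the grid, apply Markov's inequality with a high moment and a union bound.
\end{proof}

\subsection{The correctors and the critical temperature}
Fix an integer $M\geq40/\theta$. Let $\sigma_M$ and $G_M$ be the Taylor polynomials of degree $M$ at $0$ of $\sigma_*$ and $\int_0^\cdot\sigma_*'^2$. Thus $\sigma_M$ is even with $\sigma_M(0)=1$, and $G_M$ is odd with $G_M'(0)=0$. For $r\in\R$ set $Z^{(0)}(r)=r$ and
\begin{equation}\label{picard}
\phi^{(n+1)}(r)=\ep^{-4}\kappa\,\cI_\cA\nabla G_M(Z^{(n)}(r))+\cM_\cA\,\sigma_M(Z^{(n)}(r)),\qquad Z^{(n+1)}(r)=r+\nabla\phi^{(n+1)}(r).
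\end{equation}
Define
\[
\phi=\phi^{(M+1)},\quad Z=Z^{(M+1)},\quad\sS=\sigma_M(Z^{(M)}),\quad\sA=Z+\kappa G_M(Z^{(M)}),\quad Q=Z^2 .
\]
These are polynomials in $r$ whose coefficients are fields. We denote coefficients by subscripts, as in $Z(r)=\sum_jr^jZ_j$, and $r$-derivatives by primes. By construction,
\begin{equation}\label{phieq}
\ep^4d\phi(r)=\big[\nabla\sA(r)-K\phi(r)\big]dt-\sqrt2\,\ep^4\,\sS(r)\,dW_\delta .
\end{equation}
We can now define the critical temperature:
\begin{equation}\label{betac}
\alpha=\E\sA_1,\qquad q=\E Q_0,\qquad\chi=1-q,\qquad\beta_c=\alpha/\chi .
\end{equation}
We also put $q_2=\E Q_2$ and $B=\sA-\alpha Z$. Call a field $F$ \emph{oscillating} if $\E F=0$ and $\|F\|_\circ\preceq\sqrt\kappa$.

\begin{lemma}\label{corr}
We have $\alpha=1+O(\kappa^2)$, $q=\kappa+O(\kappa^2+\ep^3)$ and $q_2\to1$. In particular $\beta_c=1+\kappa+O(\kappa^2+\gamma)$. The fields
\begin{equation}\label{list}
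\jn\phi_j,\quad Z_j-\mathbf 1_{j=1},\quad\sA_1-\alpha,\quad\sA_2,\quad\frac{Q_0-q}{\sqrt\kappa},\quad Q_1,\quad Q_2-q_2,\quad\frac{B_0}\kappa,\quad\frac{B_1}\kappa,\quad\frac{B_2}\kappa
\end{equation}
have mean zero and $\|\cdot\|_*\lesssim\sqrt\kappa$. Moreover $\|\sS_0-1\|_*+\|B_j\|_*\lesssim\kappa$ and $\|Z_j-Z_j^{(M)}\|_*\lesssim\kappa^{(M+1)/2}$ for all $j$.
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ refers to the norm $\|\cdot\|_*$ of each coefficient. Lemma \ref{alg}(a),(b) and induction give
\[
\jn\phi^{(n)}=O(\sqrt\kappa),\qquad Z^{(n)}(r)=r+O(\sqrt\kappa),\qquad Z^{(n+1)}-Z^{(n)}=O(\kappa^{(n+1)/2}).
\]
Hence $p(Z^{(n)}(r))=p(r)+O(\sqrt\kappa)$ for each fixed polynomial $p$. Also $\E\phi=0$, so $\E Z(r)=r$. The substitution $(r,W)\mapsto(-r,-W)$ changes the sign of every $Z^{(n)}$. Thus $\sA_j$ and $B_j$ have mean zero for even $j$, and $Q_j$ has mean zero for odd $j$. The definition of $\alpha$ gives $\E B_1=0$.

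Next, $\alpha-1=\kappa\,\E[G_M'(Z_0^{(M)})Z_1^{(M)}]=O(\kappa^2)$, so that $B=\kappa G_M(Z^{(M)})+O(\kappa^2)$. Further $Q_0=Z_0^2=O(\kappa)$, $\sS_0=1+O(\kappa)$ and $Z_0=\nabla\cM_\cA1+O(\kappa^{3/2})$. Therefore
\[
q=\ep^4\sum_k\hat\eta(\ell k)^2\Big(1-\frac{\hat J(\ep k)^2}{\omega(\ep k)}\Big)+O(\kappa^2)=\kappa+O(\ep^3+\kappa^2).\qedhere
\]
\end{proof}

\subsection{The linear part of the slow dynamics}
Let $a_\ep=\ep^{-2}(\beta\chi-\alpha)=\chi\ep^{-2}(\beta-\beta_c)$. Then $a_\ep\to a$, and the positive part $a_\ep^+$ is bounded. Define
\[
\Lambda(k)=k^2\big[\beta\chi\,\ep^{-2}(1-\hat J(\ep k))+a_\ep^-\big],\qquad\text{so that}\qquad\ep^{-4}\nabla^2(\alpha-\beta\chi J)=-\Lambda-a_\ep^+\px^2 .
\]
By \eqref{symbols}, for $0<|k|\leq N$,
\begin{equation}\label{Lam}
\Lambda(k)\asymp k^2\big(\min(k^2,\ep^{-2})+a_\ep^-\big)\gtrsim\max(1,\ep^{2\nu}k^4).
\end{equation}
The operators $\cI_\Lambda$ and $\cM_\Lambda$ will only act on these modes. Set
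\[
z=\ep^{-3}\px^2P\,\cI_\Lambda B_0+\px P\,\cM_\Lambda\sS_0,\qquad z^G=\px P\,\cM_\Lambda1 .
\]
By Lemmas \ref{alg}(c) and \ref{corr},
\begin{equation}\label{znorm}
\|\Lambda^{1/2}\px^{-1}z\|_\circ\lesssim\ep^{-2}\sqrt\kappa,\qquad\|\Lambda^{1/2}\px^{-1}(z-z^G)\|_\circ\lesssim\ep^{-\nu}\kappa\cdot\ep^{-2}\sqrt\kappa .
\end{equation}
In particular, by Lemma \ref{alg}(d),
\begin{equation}\label{zmode}
\E|\hat z(t,k)|^2\lesssim k^2/\Lambda(k)\lesssim(k^2+a_\ep^-)^{-1}+\ep^2 .
\end{equation}

For an input $h$ we shall use the linear filter
\begin{equation}\label{filter}
\ep^4\partial_t\rho=\alpha\nabla^2\rho-\beta\chi\nabla^2Jh+K(h-\rho).
\end{equation}
By \eqref{symbols} its semigroup has norm at most $\rme^{-ct/\ep^4}$ on every $H^s$, and $h$ enters through the bounded multiplier $K-\beta\chi\nabla^2J$. Let $\rho^z$ be the stationary solution for $h=\ep z$. Then $\rho^z/\ep$ satisfies the first bound in \eqref{znorm}, and hence \eqref{zmode}. By \eqref{Lam} and $|1-\hat J(p)|\lesssim|p|$, the fields
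\[
E^z=\ep\nabla Jz,\qquad\nabla\rho^z,\qquad g^z=(J-1)\rho^z+JPZ_0
\]
are oscillating. They lie in the range of $P$. Two more fields will appear:
\[
\Xi=Q_1E^z-2q_2\,g^z\nabla\rho^z,\qquad\Upsilon=\ep^{-4}\px P\,\cI_\Lambda\big((Q_0-q)E^z\big).
\]

The next proof applies \eqref{supbd} to a bounded number of fields. Let $\tau_0$ be the first time at which one of them violates \eqref{supbd}, with $\tau_0=T$ if there is no such time. This is a stopping time, and $\tau_0=T$ with high probability.

\begin{lemma}\label{good}
On $\{\tau_0>0\}$ the following hold at all times $t\leq\tau_0$, for every band-limited $Y$.
\begin{enumerate}
\item[(i)] $|\phi_j|\preceq\ep^{3/2}$, $|Z_j-\mathbf 1_{j=1}|\preceq\sqrt\kappa$ and $|\sA_j|+|Q_j|+\kappa^{-1}|B_j|\preceq1$. For $|r|\leq\ep^{\theta/4}$,
\[
|Z(r)|\leq\tfrac14,\qquad|\sA(r)-A(Z(r))|+|\sS(r)-\sigma(Z(r))|\lesssim\ep^{10}.
\]
\item[(ii)] For each $F$ in \eqref{list},
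\[
\|\jn^{-1}(FY)\|\preceq\ep^{3/2}\|Y\|,\qquad\|P(FY)\|_{H^{-1/2}}\preceq\ep^2\|Y\|_{H^{1/2}}.
\]
\item[(iii)] $|z|\lesssim\ep^{-\nu}$, $|z-z^G|\preceq\kappa$, $|g^z|\preceq\ep^{3/2}$ and $\|z\|_{H^{1/2}}+\|\rho^z/\ep\|_{H^{1/2}}\preceq1$.
\item[(iv)] $\|P(\Xi Y)\|_{H^{-1/2}}\preceq\ep^{7/2}\|Y\|_{H^{1/2}}$ and $\|\Upsilon\|_{H^{3/2}}\preceq\ep^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $H^s$ norm is estimated by applying \eqref{supbd} to $(1-\px^2)^{s/2}F$. If $F$ is oscillating, Lemma \ref{alg}(d) gives $\E|\hat F(k)|^2\preceq\ep^4$. Consequently the fields $PF$, $\jn^{-1}F$ and $\tilde F=(1+\nabla)^{-1}F$ are pointwise $\preceq\ep^{3/2}$, and $\|F\|_{H^{-1/2-\nu}}\preceq\ep^2$.

(i) The bounds on the coefficients follow from this and Lemma \ref{corr}. For $|r|\leq\ep^{\theta/4}$, both $Z(r)$ and $Z^{(M)}(r)$ are $O(\ep^{\theta/4})$, and they differ by $O(\ep^{10})$. Apply Taylor's theorem, $M\theta\geq40$ and \eqref{sig}.

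(ii) The first bound follows from $FY=(1+\nabla)(\tilde FY)-\tilde F\nabla Y$ and $\|\nabla Y\|\preceq\|Y\|$. For $s=\frac12+\nu$ the space $H^s$ is an algebra, so $\|FY\|_{H^{-s}}\lesssim\|F\|_{H^{-s}}\|Y\|_{H^s}$ by duality. Replacing $s$ by $\frac12$ for $P(FY)$ and for $Y$ costs a factor $CN^{2\nu}\preceq1$.

(iii) Sum \eqref{zmode} over $|k|\leq N$, and use \eqref{znorm} for $z-z^G$.

(iv) The substitution $W(t,x)\mapsto-W(t,-x)$ preserves the law of $W$. It replaces $Z$, $z$, $\rho^z$ and $g^z$ by their reflections, and hence replaces $\Xi(x)$ by $-\Xi(-x)$. Thus $\E\Xi=0$. Lemma \ref{alg}(e) now gives $\E|\hat\Xi(k)|^2\preceq\ep^7$ for all $k$, and we conclude as in (ii). Since $\|Q_0-q\|_*\lesssim\kappa$, the same lemma and \eqref{Lam} give $\E|\hat\Upsilon(k)|^2\preceq\ep^3k^{-2}+\ep^2k^{-6}$. Therefore $\E\|\Upsilon\|_{H^{3/2}}^2\preceq\ep$.
\end{proof}

\section{Uniform estimates}\label{s4}

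\subsection{The slow variable}
Write $u=u_{\gamma,\delta}$ and
\[
w=Pu,\qquad v=w-z,\qquad E=\nabla JPm,\qquad\|v\|_{X_t}=\|v\|_{L^\infty([0,t];L^2)}+\|v\|_{L^2([0,t];H^{3/2})}.
\]
Let $\rho$ solve \eqref{filter} with $h=Pm$ and $\rho(0)=Pm(0)$. Then $\rho=P\rho$ is adapted and $C^1$ in time, and $\int\rho=\int m$. Put $\rho^v=\rho-\rho^z$ and $E^v=E-E^z=\ep\nabla Jv$.

Set $\tau=0$ if $\|\jn^{-1}u(0)\|>\ep^{-\nu}$, and otherwise
\[
\tau=\tau_0\wedge\inf\{t:\|v\|_{X_t}\geq\ep^{-6\nu}\}.
\]
In this section all time norms are taken over $[0,\tau]$, and $X=X_\tau$. All statements and expectations are restricted to the event $\{\tau>0\}\in\mathcal F_0$. This event has high probability, and on it $\|v(0)\|\lesssim\ep^{-2\nu}$.

The function $\rho^v$ solves \eqref{filter} with input $\ep v$, and $\|\rho^v(0)\|\preceq\ep$. Its initial value contributes at most $C(1+\ep^2N^{3/2})\|\rho^v(0)\|$ to the $X$ norm. Hence $\|\rho^v\|_X\preceq\ep$. By interpolation, $X$ embeds in $L^6H^{1/2}\cap L^3H^1$. Lemma \ref{good}(iii) and Bernstein's inequalities then give
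\begin{equation}\label{apriori}
\begin{aligned}
&\|h\|_{L^\infty L^2}+\|h\|_{L^6H^{1/2}}+\|h\|_{L^6L^\infty}\preceq\ep,\quad\|h\|_{L^{12}L^\infty}\preceq\ep^{3/4}&&\text{for }h=\rho,\ Pm,\\
&\|h\|_{L^6L^2}\preceq\ep^{3/2},\quad\|h\|_{L^{12}L^2}\preceq\ep^{5/4}&&\text{for }h=\nabla\rho,\ \nabla Pm,\ E,\\
&\|h\|_{L^\infty L^\infty}\preceq\ep^{1/2}&&\text{for }h=\rho,\ \nabla\rho,\ E,\\
&\|h\|_{L^2H^{1/2}}+\|h\|_{L^3L^2}\preceq\ep^2&&\text{for }h=\nabla\rho^v,\ E^v .
\end{aligned}
\end{equation}
The $L^{12}$ bounds interpolate between $L^6$ and $L^\infty$ in time. In particular Lemma \ref{good}(i) applies with $r=\rho(t,x)$. We write $Z(\rho)=\sum_j\rho^jZ_j$, and similarly for the other polynomials.

\subsection{The local equilibrium estimate}
Since $\hat J$ is Schwartz and $|m|\leq1$, both $\nabla J(1-P)m$ and $K\nabla^{-1}(1-P)m$ are uniformly $O(\ep^{10})$. Subtracting \eqref{filter} from \eqref{meq}, we obtain $m-\rho=\nabla\psi$, where
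\begin{equation}\label{psieq}
\ep^4d\psi=\big[\nabla A(m)-\alpha\nabla\rho+\beta(m^2-q)E-K\psi+O(\ep^{10})\big]dt-\sqrt2\,\ep^4\sigma(m)\,dW_\delta .
\end{equation}
Here the spatial mean of $\psi$ is defined by the zero mode of \eqref{psieq}, started from $0$. Set
\[
f=\psi-\phi(\rho),\qquad e=m-Z(\rho),\qquad\Gamma=\kappa\big(G(m)-G(Z(\rho))\big).
\]
As $G$ is nondecreasing, $\Gamma e\geq0$. Since $|Z(\rho)|\leq\frac14$, either $|m|\leq\frac12$ or $|e|\geq\frac14$. In both cases \eqref{sig} gives
\begin{equation}\label{Gam}
|\sigma(m)-\sigma(Z(\rho))|\lesssim|e|,\qquad|\Gamma|\leq C\kappa|e|+4\Gamma e .
\end{equation}
No bound on $\sigma'$ near $\pm1$ is used.

\begin{proposition}\label{LE}
We have
\[
\E\Big[\ep^4\|f\|_{L^\infty L^2}^2+\|f\|_{L^2L^2}^2+\|e\|_{L^2L^2}^2+\|\Gamma e\|_{L^1L^1}\Big]\preceq\ep^6 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. The equation for $f$.} The chain rule gives $\nabla f=e-\phi'(\rho)\nabla\rho$. Since $\rho$ is $C^1$ in time, \eqref{phieq} and \eqref{psieq} give
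\[
\ep^4df=\big[\nabla\big(A(m)-\sA(\rho)\big)-Kf+R\big]dt-\sqrt2\,\ep^4\big(\sigma(m)-\sS(\rho)\big)dW_\delta,
\]
where
\begin{align*}
R={}&(\sA'(\rho)-\alpha)\nabla\rho+\beta(Q(\rho)-q)E+\beta(m^2-Q(\rho))E\\
&-\phi'(\rho)\,\ep^4\partial_t\rho-\sum_j\big(K(\rho^j\phi_j)-\rho^jK\phi_j\big)+O(\ep^{10}).
\end{align*}

\textbf{Step 2. The residual.} Let
\[
\Theta=\big(\ep^{3/2}+\|\rho\|_{L^\infty}^2\big)\big(\ep^{3/2}+\|\nabla\rho\|+\|E\|\big).
\]
By \eqref{apriori}, $\|\Theta\|_{L^2([0,\tau])}\preceq\ep^3$. We claim that
\begin{equation}\label{Rbd}
\|\jn^{-1}R\|\preceq\Theta+\ep^{1/2}(\|e\|+\|f\|).
\end{equation}
Up to errors that are pointwise $\preceq\rho^2$, we have
\[
\sA'(\rho)-\alpha\approx(\sA_1-\alpha)+2\rho\sA_2,\qquad Q(\rho)-q\approx(Q_0-q)+\rho Q_1 .
\]
So the first two terms of $R$ are controlled by $\Theta$, by Lemma \ref{good}(ii). The third term is pointwise at most $2\beta|e||E|\preceq\ep^{1/2}|e|$. For the fourth term use $|\phi'(\rho)|\preceq\ep^{3/2}$ and
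\[
\|\ep^4\partial_t\rho\|=\big\|\nabla(\alpha\nabla\rho-\beta\chi E)+KP\nabla(\phi(\rho)+f)\big\|\preceq\|\nabla\rho\|+\|E\|+\ep^{3/2}+\|f\| .
\]
Finally, $K$ is convolution with a probability density supported in $[-\ep,\ep]$. Each commutator therefore has $L^2$ norm at most $\|\phi_j\|_{L^\infty}\|\nabla(\rho^j)\|\preceq\Theta$. This proves \eqref{Rbd}.

\textbf{Step 3. The energy estimate.} It\^o's formula gives
\[
\tfrac{\ep^4}2d\|f\|^2=\Big[-\langle\nabla f,A(m)-\sA(\rho)\rangle-\langle f,Kf\rangle+\langle f,R\rangle+\kappa\|\sigma(m)-\sS(\rho)\|^2\Big]dt+d\mathcal N,
\]
with a martingale $\mathcal N$ such that $d\langle\mathcal N\rangle\leq2\kappa\ep^4\|f\|^2\|\sigma(m)-\sS(\rho)\|^2dt$. By Lemma \ref{good}(i) and \eqref{Gam},
\[
A(m)-\sA(\rho)=e+\Gamma+O(\ep^{10}),\qquad|\sigma(m)-\sS(\rho)|\lesssim|e|+\ep^{10}.
\]
Moreover $|\phi'(\rho)\nabla\rho|\preceq\ep^2$, so this quantity is at most $\frac18$. Using \eqref{Gam} again,
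\[
\langle\nabla f,A(m)-\sA(\rho)\rangle\geq\tfrac12\|e\|^2+\tfrac12\langle\Gamma,e\rangle-C\|\phi'(\rho)\nabla\rho\|^2-C\ep^{20}.
\]
By \eqref{symbols}, $\|\jn f\|^2\lesssim\|e\|^2+\langle f,Kf\rangle+\|\phi'(\rho)\nabla\rho\|^2$. Also $\|\phi'(\rho)\nabla\rho\|\preceq\Theta$. Since $\kappa\to0$, \eqref{Rbd} and Young's inequality yield
\[
\tfrac{\ep^4}2d\|f\|^2+c\big(\|f\|^2+\|e\|^2+\langle\Gamma,e\rangle\big)dt\leq C\ep^{-C'\nu}\Theta^2dt+d\mathcal N .
\]
Initially $\|f(0)\|\leq\|\nabla^{-1}(1-P)m(0)\|+\|\phi(\rho(0))\|\preceq\ep$. By the Burkholder--Davis--Gundy inequality,
\[
\E\sup_{t\leq\tau}|\mathcal N_t|\lesssim\sqrt\kappa\;\E\big[\ep^4\|f\|_{L^\infty L^2}^2+\|e\|_{L^2L^2}^2+\ep^{20}\big].
\]
The terms in $f$ and $e$ are absorbed on the left, which finishes the proof.
\end{proof}

By Markov's inequality, the bound of Proposition \ref{LE} holds without the expectation with high probability. On that event, interpolation gives $\|f\|_{L^6L^2}\preceq\ep^{5/3}$ and $\|f\|_{L^3L^2}\preceq\ep^{7/3}$. Define
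\[
g=JPm-\rho=(J-1)\rho+JP\nabla\psi,\qquad g^v=g-g^z=(J-1)\rho^v+JP\nabla\big(\phi(\rho)-\phi_0+f\big).
\]
Since $Pm-\rho=P\nabla\psi$, we obtain with high probability
\begin{equation}\label{gbd}
\|g\|_{L^6L^2}+\|Pm-\rho\|_{L^6L^2}\preceq\ep^{3/2},\qquad\|g^v\|_{L^3L^2}\preceq\ep^2 .
\end{equation}

\subsection{The remainder terms}
We have $E=\nabla\rho+\nabla g$, and therefore
\[
\rho^2E=\nabla\big(\tfrac13\rho^3+\rho^2g\big)-2\rho g\nabla\rho .
\]
Put $b=\beta q_2$, so that $b\to1$. Apply $\ep^{-1}P$ to \eqref{meq} and subtract the equation for $z$. The result is
\begin{equation}\label{veq}
dv=\Big(-\Lambda v+\px^2P\Big[\frac b3w^3-a_\ep^+w\Big]+\ep^{-3}\px^2PR_1+\beta\ep^{-4}\px PR_2\Big)dt-\sqrt2\,\px P(R_3\,dW_\delta),
\end{equation}
with
\begin{align*}
R_1&=A(m)-\alpha m-B_0+b\big[\tfrac13\rho^3-\tfrac13(Pm)^3+\rho^2g\big],\\
R_2&=(m^2-q-q_2\rho^2)E-2q_2\,\rho g\nabla\rho+O(\ep^{10}),\\
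R_3&=\sigma(m)-\sS_0 .
\end{align*}
Let $y$ solve the linear equation obtained from \eqref{veq} by deleting the square bracket, with $y(0)=0$.

\begin{proposition}\label{rem}
With high probability, $\|y\|_X\leq\ep^{\theta/8}$.
\end{proposition}

\begin{proof}
It suffices to show that each contribution to $\|y\|_X$ is $\preceq\ep^{\theta/4}$ with high probability. Recall that $\sqrt\kappa+\ep^{1/4}\lesssim\ep^{\theta/4}$.

\textbf{Step 1. A linear estimate.} By \eqref{Lam}, on mean-zero functions the operator $\rme^{-t\Lambda}P$ maps $H^{-s}$ to $H^r$ with norm $\preceq(t+N^{-4})^{-(r+s)/4}$, for $r,s\geq0$. Each of the pairs
\[
(p,s)=(1,0),\quad(\tfrac{12}7,\tfrac32),\quad(2,2),\quad(6,\tfrac52)
\]
satisfies $\frac s4\leq1-\frac1p$ and $\frac14(s+\frac32)\leq\min(1,\frac32-\frac1p)$. For these pairs and mean-zero $F$, Young's convolution inequality gives
\begin{equation}\label{lin}
\Big\|\int_0^t\rme^{-(t-t')\Lambda}PF(t')\,dt'\Big\|_X\preceq\|PF\|_{L^pH^{-s}} .
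\end{equation}
The cases of equality cost only a logarithm of $N$.

\textbf{Step 2. The term $R_1$.} We have
\[
A(m)-\alpha m-B_0=(1-\alpha)e+\Gamma+\rho B_1+\rho^2B_2+\sum_{j\geq3}\rho^jB_j+O(\ep^{10}).
\]
By \eqref{Gam} we can split $\Gamma=\Gamma_1+\Gamma_2$ with $|\Gamma_1|\lesssim\kappa|e|$ and $|\Gamma_2|\leq4\Gamma e$. Proposition \ref{LE}, Lemma \ref{good}, \eqref{apriori} and \eqref{gbd} give
\begin{align*}
\|(1-\alpha)e+\Gamma_1\|_{L^2L^2}&\preceq\kappa\ep^3,\\
\|P\Gamma_2\|_{L^1H^2}&\lesssim N^{5/2}\|\Gamma e\|_{L^1L^1}\preceq\ep^{7/2},\\
\|P(\rho B_1+\rho^2B_2)\|_{L^6H^{-1/2}}&\preceq\kappa\ep^2(1+\|\rho\|_{L^\infty L^\infty})\|\rho\|_{L^6H^{1/2}}\preceq\kappa\ep^3,\\
\textstyle\|\sum_{j\geq3}\rho^jB_j\|_{L^2L^2}&\preceq\kappa\|\rho\|_{L^6L^\infty}^3\preceq\kappa\ep^3,\\
\|\tfrac13\rho^3-\tfrac13(Pm)^3+\rho^2g\|_{L^2L^2}&\preceq\ep^2\big(\|Pm-\rho\|_{L^6L^2}+\|g\|_{L^6L^2}\big)\preceq\ep^{7/2}.
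\end{align*}
After applying $\ep^{-3}\px^2$, each line is covered by \eqref{lin}.

\textbf{Step 3. The term $R_2$.} We decompose
\begin{align*}
R_2={}&(m^2-Q(\rho))E+\sum_{j\geq3}\rho^jQ_jE-2q_2\,\rho\,(g^v\nabla\rho+g^z\nabla\rho^v)\\
&+(Q_2-q_2)\rho^2E+Q_1\rho E^v+(Q_0-q)E^v+\rho\,\Xi+(Q_0-q)E^z+O(\ep^{10}).
\end{align*}
By H\"older's inequality, the $L^{12/7}L^1$ norms of the first three terms are respectively $\preceq$
\begin{gather*}
\|e\|_{L^2L^2}\|E\|_{L^{12}L^2}\preceq\ep^{17/4},\qquad\|\rho\|_{L^6L^\infty}^2\|\rho\|_{L^\infty L^2}\|E\|_{L^6L^2}\preceq\ep^{9/2},\\
\|\rho\|_{L^{12}L^\infty}\big(\|g^v\|_{L^3L^2}\|\nabla\rho\|_{L^6L^2}+\|g^z\|_{L^6L^2}\|\nabla\rho^v\|_{L^3L^2}\big)\preceq\ep^{17/4}.
\end{gather*}
Note that $\|PF\|_{H^{-1/2}}\preceq\|F\|_{L^1}$. By Lemma \ref{good}(ii),(iv), the projections of the next four terms have $L^2H^{-1/2}$ norms respectively $\preceq$
\begin{gather*}
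\ep^2N^{1/2}\|\rho\|_{L^6L^\infty}^2\|E\|_{L^6L^2}\preceq\ep^5,\qquad\ep^2N^{1/2}\|\rho\|_{L^6L^\infty}\|E^v\|_{L^3L^2}\preceq\ep^{9/2},\\
\sqrt\kappa\,\ep^2\|E^v\|_{L^2H^{1/2}}\preceq\sqrt\kappa\,\ep^4,\qquad\ep^{7/2}\|\rho\|_{L^2H^{1/2}}\preceq\ep^{9/2}.
\end{gather*}
After applying $\ep^{-4}\px$, these seven terms and the $O(\ep^{10})$ term are covered by \eqref{lin} with $(p,s)=(\frac{12}7,\frac32)$. The term $(Q_0-q)E^z$ contributes $\beta(\Upsilon(t)-\rme^{-t\Lambda}\Upsilon(0))$ to $y$. Its $X$ norm is $\preceq\ep^{1/2}$ by Lemma \ref{good}(iv).

\textbf{Step 4. The term $R_3$.} We use \eqref{sig}, \eqref{Gam}, $\sigma_*'(0)=0$ and $|Z(\rho)|+|Z_0|\preceq\ep^{\theta/2}$. They give $|R_3|\preceq|e|+\ep^{\theta/2}|\rho|+\ep^{10}$. Since $|e|\leq2$, it follows that
\[
\E\|R_3\|_{L^2L^2}^2\preceq\ep^{2+\theta},\qquad\E\|R_3\|_{L^4L^2}^4\preceq\ep^4 .
\]
The $k$-th mode of the corresponding part $y^{(3)}$ of $y$ solves $dy_k=-\Lambda(k)y_k\,dt+d\mathcal N_k$. The quadratic variation of $\mathcal N_k$ has density at most $2k^2\|R_3\|^2$. It\^o's formula for $|y_k|^2$ and $|y_k|^4$, with the Young and Burkholder--Davis--Gundy inequalities, gives
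\begin{equation}\label{OU}
\E\int_0^\tau|y_k|^2dt\lesssim\frac{k^2}{\Lambda(k)}\E\|R_3\|_{L^2L^2}^2,\qquad\E\sup_{t\leq\tau}|y_k|^4\lesssim\frac{k^4}{\Lambda(k)}\E\|R_3\|_{L^4L^2}^4 .
\end{equation}
Summing over $|k|\leq N$ yields $\E\|y^{(3)}\|_{L^2H^{3/2}}^2\preceq N^2\ep^{2+\theta}\preceq\ep^\theta$ and $\E\|y^{(3)}\|_{L^\infty L^2}^2\preceq N\ep^2\preceq\ep$. Markov's inequality concludes the proof.
\end{proof}

\subsection{Removal of the stopping time}
Let $\bar u=\int u(0)$, $\zeta=\bar u+z+y$ and $V=w-\zeta$. Then $V=PV$ has mean zero, and on $[0,\tau]$
\begin{equation}\label{Veq}
\partial_tV=-\Lambda V+\px^2P\Big[\frac b3(\zeta+V)^3-a_\ep^+(\zeta+V)\Big].
\end{equation}

\begin{proposition}\label{tauT}
With high probability, $\tau=T$.
\end{proposition}

\begin{proof}
We work on the event of Proposition \ref{rem}. Testing \eqref{Veq} with $(-\px^2)^{-1}V$ and using Young's inequality gives
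\begin{equation}\label{Hm1}
a_\ep^-\|V\|_{L^2L^2}^2+\|V\|_{L^4L^4}^4\lesssim1+\|V(0)\|_{H^{-1}}^2+\|\zeta\|_{L^4L^4}^4\lesssim\ep^{-4\nu}.
\end{equation}
Next test with $V$. Since $\langle V,\px^2V^3\rangle\leq0$, \eqref{Lam} gives
\[
\tfrac12\tfrac d{dt}\|V\|^2+c\ep^{2\nu}\|\px^2V\|^2\leq\|\px^2V\|\,\|F\|,\qquad|F|\lesssim|\zeta|^3+|\zeta|V^2+|\zeta|+|V| .
\]
We have $X\subset L^6L^6$, $|\bar u+z|\lesssim\ep^{-\nu}$, and $\|V\|_X\lesssim\ep^{-6\nu}$ by the definition of $\tau$. Hence
\[
\|F\|_{L^2L^2}\lesssim\ep^{-3\nu}+\ep^{-\nu}\|V\|_{L^4L^4}^2+\|y\|_X\|V\|_X^2\lesssim\ep^{-3\nu}.
\]
It follows that $\|V\|_{L^\infty L^2}+\|V\|_{L^2H^2}\lesssim\ep^{-5\nu}$. Thus $\|v\|_{X_\tau}\leq C\ep^{-5\nu}<\ep^{-6\nu}$. As $t\mapsto\|v\|_{X_t}$ is continuous, $\tau=\tau_0$.
\end{proof}

\section{Convergence to the stochastic Cahn--Hilliard equation}\label{s5}

All limits in this section are in probability, and we work on $\{\tau=T\}$.

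\begin{proof}[Proof of Theorem \ref{thm2}]
The expansion of $\beta_c$ is in Lemma \ref{corr}. By \eqref{apriori} and $|u|\leq\ep^{-1}$,
\[
\|Ju-w\|_{L^2L^2}\lesssim\|\nabla w\|_{L^2L^2}+\ep\preceq\ep^{1/2},\qquad\|u-w\|_{L^\infty H^{-1}}\leq(\ep N)^{-1}=\ep^\nu .
\]
It therefore suffices to prove the convergence of $w$.

\textbf{The case $a=-\infty$.} By \eqref{zmode}, $\E z^2\to0$, and so $\E z^4\to0$. Thus $\zeta\to\int u_0$ in $L^4L^4$. The middle expression in \eqref{Hm1} is then bounded in probability, while $a_\ep^-\to\infty$. Hence $V\to0$ and $w\to\int u_0$ in $L^2L^2$.

\textbf{The case $a\in\R$.} For each fixed $k$ we have $\Lambda(k)\to\Lambda_\infty(k)=\frac D2k^4+a^-k^2$ and $\hat\eta(\ell k)\to1$. Let
\[
z^\infty(t)=-\sqrt2\int_{-\infty}^t\rme^{-(t-s)\Lambda_\infty}\px\,dW(s),\qquad\zeta^\infty=\int u_0+z^\infty .
\]
Each Fourier mode of $z^G$ is an Ornstein--Uhlenbeck process, and converges uniformly on $[0,T]$ to the same mode of $z^\infty$. As in \eqref{zmode} and \eqref{OU}, for $0<|k|\leq N$,
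\[
\E|\hat z^G(t,k)|^2\lesssim k^{-2}+\ep^2,\qquad\E\sup_{t\leq T}|\hat z^G(t,k)|^2\lesssim k^2\Lambda(k)^{-1/2}\lesssim1+\ep|k| .
\]
These bounds control the tails. As the fields are Gaussian, $z^G\to z^\infty$ in $L^4L^4\cap L^\infty H^{-1}$. By Lemma \ref{good}(iii) and Proposition \ref{rem}, $\zeta\to\zeta^\infty$ in the same space.

The function $V^\infty=u^a-\zeta^\infty$ lies in $C([0,T];H^{-1})\cap L^4L^4$ and solves
\[
\partial_tV^\infty=-\Lambda_\infty V^\infty+\px^2\Phi,\qquad\Phi=\tfrac13(u^a)^3-a^+u^a\in L^{4/3}L^{4/3}.
\]
Fix $n$, let $P_n$ be the projection onto $|k|\leq n$, and set $V_n=P_nV^\infty$ and $U=V-V_n$. Once $N\geq n$, equation \eqref{Veq} gives
\[
\partial_tU=-\Lambda U+\px^2P\Big[\frac b3\big((\zeta+V_n+U)^3-(\zeta+V_n)^3\big)-a_\ep^+U+\mathcal E\Big],
\]
where
\[
\mathcal E=\frac b3(\zeta+V_n)^3-a_\ep^+(\zeta+V_n)-P_n\Phi+(-\px^2)^{-1}(\Lambda-\Lambda_\infty)V_n .
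\]
Test with $(-\px^2)^{-1}U$. We use the elementary inequality $((x+U)^3-x^3)U\geq U^4/4$, and the bound $a_\ep^+\leq k^{-2}(\Lambda(k)+C)$, which follows from \eqref{Lam}. This gives
\[
\tfrac d{dt}\|U\|_{\dot H^{-1}}^2+c\|U\|_{L^4}^4\leq C\|U\|_{\dot H^{-1}}^2+C\|\mathcal E\|_{L^{4/3}}^{4/3},
\]
with constants independent of $n$ and $\ep$. By the M.~Riesz theorem, $P_n$ tends strongly to the identity on $L^4$ and $L^{4/3}$. Hence, as $\ep\to0$ and then $n\to\infty$, we have $\mathcal E\to0$ in $L^{4/3}L^{4/3}$, $U(0)\to0$ in $H^{-1}$, and $V_n\to V^\infty$ in $L^4L^4\cap L^\infty H^{-1}$. Gronwall's lemma now gives
\begin{equation}\label{wconv}
w\to u^a\quad\text{in }L^4L^4\cap L^\infty H^{-1}.
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, sufficiency]
If $\gamma^2/\delta\to0$, then $\ep^{-2}\kappa\to0$. The hypotheses of Theorem \ref{thm2} hold with $\theta=\frac12$ and the given $a$, so \eqref{wconv} holds. Since $\rho=P\rho$, we have $u-w=\ep^{-1}(1-P)(Z(\rho)-\rho+e)$. By Lemma \ref{good}(i), \eqref{apriori} and Proposition \ref{LE}, with high probability
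\[
\|Z(\rho)-\rho-Z_0\|_{L^2L^2}+\|e\|_{L^2L^2}\preceq\sqrt\kappa\,\ep+\ep^3 .
\]
Finally $\ep^{-2}\E\|Z_0\|_{L^2L^2}^2\lesssim\ep^{-2}\kappa\to0$. Hence $u-w\to0$ in $L^2L^2$.
\end{proof}

\section{Very short correlation lengths}\label{s6}

In this section $\kappa$ may be arbitrarily large, and no correctors are used.

\subsection{Divergence of the $L^2$ norm}\label{s61}

\begin{proposition}\label{blow}
If $\ep\to0$, $\kappa\geq\ep$ and $\beta$ is bounded, then $\|u_{\gamma,\delta}\|_{L^2L^2}\to\infty$ in probability.
\end{proposition}

\begin{proof}
Here $\ell\lesssim\ep^3$. Put $\partial=\ell\px$ and $H=\beta\,\partial Jm$, so that $|H|+|\partial H|\lesssim\ep^2$. For a smooth function $h$, It\^o's formula \cite{Kr} gives, in the sense of distributions,
\begin{equation}\label{ito}
\begin{aligned}
\ep^2\ell^2\,dh(m)={}&\Big[\partial^2A_h(m)-h''(m)|\partial m|^2+c_\eta\kappa\,h''(m)\sigma(m)^2-h'(m)\,\partial\big((1-m^2)H\big)\Big]dt\\
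&-\sqrt2\,\ep^3\ell\,h'(m)\,\partial\big(\sigma(m)\,dW_\delta\big),
\end{aligned}
\end{equation}
where $A_h(m)=\int_0^mh'A'$ and $c_\eta=\|\eta'\|_{L^2}^2/\|\eta\|_{L^2}^2$. As in \cite{FG}, the two terms $\pm\kappa h''\sigma'^2|\partial m|^2$ have cancelled. With $\tilde h(m)=-2\int_0^mrh'(r)\,dr$, the interaction term equals
\[
\partial\big(\tilde h(m)H\big)+\big(h'(m)(1-m^2)-\tilde h(m)\big)\partial H=\partial\,O(\ep^2)+O(\ep^2).
\]

First take $h(m)=m^4/12$ and integrate over $[0,T]\times\T$. We have $\int h'(m)\partial(\sigma(m)\mathsf f_j)=\int(\int_0^mh''\sigma)\,\partial\mathsf f_j$, so the martingale $\mathcal N_1$ is $O(\ep^3)$ in $L^2(\Omega)$. We obtain
\begin{equation}\label{quart}
\|m\,\partial m\|_{L^2L^2}^2\lesssim\kappa\|m\|_{L^2L^2}^2+\ep^2+|\mathcal N_1| .
\end{equation}

Next take $h$ with $h(m)=m$ for $|m|\leq\frac14$ and $h'(m)=0$ for $|m|\geq\frac12$. Then $|h''|\lesssim m^2$, and $|A_h|\lesssim(1+\kappa)|m|$ by \eqref{sig}. Let $S$ be convolution with $\eta_\delta$. The operators $S$ and $\partial S$ are uniformly bounded on every $L^p$. Apply It\^o's formula to $\frac12\ep^2\ell^2\|Sh(m)\|^2$. The drift in \eqref{ito} contributes, in modulus, at most
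\[
C\big((1+\kappa)\|m\|^2+\|m\,\partial m\|^2+\ep^2\big).
\]
For the noise, put $\Sigma(m)=\int_0^mh'\sigma'$ and write
\[
h'(m)\,\partial(\sigma(m)\mathsf f_j)=\sigma(0)\,\partial\mathsf f_j+\partial(\Sigma(m)\mathsf f_j)+\big(h'\sigma-\sigma(0)-\Sigma\big)(m)\,\partial\mathsf f_j .
\]
Both $\Sigma$ and the last bracket are $O(|m|)$, uniformly over \eqref{sig}. Hence the martingale $\mathcal N_2$ is again $O(\ep^3)$ in $L^2(\Omega)$. Since $\ep^4\sum_j\|S\partial\mathsf f_j\|^2=\ep^4\ell^{-1}\|(\eta*\eta)'\|_{L^2(\R)}^2\asymp\kappa$, the It\^o correction satisfies
\[
\ep^4\sum_j\big\|S\big(h'(m)\,\partial(\sigma(m)\mathsf f_j)\big)\big\|^2\geq c\kappa-C\kappa\|m\|^2 .
\]
Integrating in time and using \eqref{quart}, we find
\[
\kappa\lesssim(1+\kappa)\|m\|_{L^2L^2}^2+\ep^2+|\mathcal N_1|+|\mathcal N_2| .
\]
As $\kappa\geq\ep$, with high probability $\|m\|_{L^2L^2}^2\geq c\ep$, that is, $\|u\|_{L^2L^2}^2\geq c/\ep$.
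\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, necessity]
Suppose that $u_{\gamma,\delta}\to u^a$ in $L^2L^2$, but $\ep^{-2}\kappa\to\lambda\in(0,\infty]$ along a subsequence. By Proposition \ref{blow}, eventually $\kappa<\ep$, and so $\delta\geq\gamma^3$. Corollary \ref{cor} gives $Ju_{\gamma,\delta}\to u^{a-\lambda}$. Since also $Ju_{\gamma,\delta}\to u^a$, we have $u^a=u^{a-\lambda}$. This forces $\px^2u^a=0$: for $\lambda=\infty$ by definition, and for $\lambda<\infty$ by subtracting the two equations. Then \eqref{CH} gives $\px\xi=0$, a contradiction.
\end{proof}

\subsection{The white-noise limit}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $x,y\in[-1,1]$ and a regular coefficient $\sigma$, define
\[
\Delta(x,y)=(x-y)(G(x)-G(y))-(\sigma(x)-\sigma(y))^2=\frac12\int_y^x\!\!\int_y^x\big(\sigma'(r)-\sigma'(r')\big)^2dr\,dr' .
\]
The second derivative of $\sqrt{1-m^2}$ is at most $-1$. Restrict the integral to a large compact subset of $(-1,1)^2$. This shows that all sufficiently late members of the sequence in Theorem \ref{wp}(ii) satisfy
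\begin{equation}\label{gap}
\Delta(x,y)\geq\tfrac1{12}(x-y)^4-\kappa^{-1}\qquad\text{for all }x,y\in[-1,1].
\end{equation}
By bounded convergence, it suffices to prove the estimate for these coefficients.

Write the solution as a measurable functional $m=\mathcal G(W)$, and let $\bar m=\int m(0)$. Let $m^0$ be the solution with constant initial datum $\bar m$. Its law is translation invariant and its mass is conserved, so $\E m^0=\bar m$. Let $h$ be a predictable control such that $\|h\|_{L^2L^2}$ is bounded. By Girsanov's theorem, $m^h=\mathcal G(W+\int_0^\cdot h\,ds)$ solves \eqref{meq} with the additional drift $-\sqrt2\,\nabla(\sigma(m^h)\,\eta_\delta*h)$.

Put $e=m^h-m^0$, and apply It\^o's formula to $\frac12\ep^2\|e\|_{\dot H^{-1}}^2$. The It\^o correction is at most $\kappa\|\sigma(m^h)-\sigma(m^0)\|^2$. We also have $|\nabla Jm^h|+|\nabla Jm^0|\lesssim1$ and $\|e\|_{\dot H^{-1}}\leq\|e\|\leq2$. Therefore
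\[
\kappa\,\E\int_0^T\!\!\int_\T\Delta(m^h,m^0)\,dx\,dt\lesssim\ep^2+\E\int_0^T\|e\|\big(\ep^{-1}+\ep^3\|h\|\big)dt .
\]
Set
\[
x=\ep^{-1}\big(\E\|e\|_{L^2L^2}^2\big)^{1/2},\qquad s=\big(\E\|h\|_{L^2L^2}^2\big)^{1/2},\qquad\mu=(\ep^4\kappa)^{1/4}\geq(\gamma^8/\delta)^{1/12}\geq1 .
\]
By \eqref{gap} and Jensen's inequality, $\mu^4x^4\lesssim1+x(1+s)$. Hence $\mu x\lesssim1+s$.

Let $\|\varphi\|_{L^2L^2}\leq1$, and consider the bounded functional $\Psi(m)=\mu\ep^{-1}\int_0^T\langle m-\bar m,\varphi\rangle dt$. Since $\E\Psi(m^0)=0$, we have $\E\Psi(m^h)\leq\mu x\leq C(1+s)$. The variational formula \cite[Chapter 8]{BD} for bounded measurable functionals of $W$ states that
\[
\log\E\,\rme^{\Psi(m)}=\sup_h\E\Big[\Psi(m^h)-\tfrac12\|h\|_{L^2L^2}^2\Big],
\]
where $h$ ranges over the controls above. The right side is at most $\sup_{s\geq0}(C(1+s)-s^2/2)$, which is a constant. The same bound holds for $-\varphi$. Thus $\E|\Psi(m)|\leq C$, which is the claim.
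\end{proof}

\begin{thebibliography}{BPRS}

\bibitem[AD]{AD} S.~Armstrong and P.~Dario, Quantitative hydrodynamic limits of the Langevin dynamics for gradient interface models, arXiv:2203.14926.

\bibitem[BD]{BD} A.~Budhiraja and P.~Dupuis, \emph{Analysis and Approximation of Rare Events: Representations and Weak Convergence Methods}, Springer, 2019.

\bibitem[BPRS]{BPRS} L.~Bertini, E.~Presutti, B.~R\"udiger and E.~Saada, Dynamical fluctuations at the critical point: convergence to a nonlinear stochastic PDE, \emph{Theory Probab. Appl.} 38 (1994).

\bibitem[BR]{BR} T.~Brox and H.~Rost, Equilibrium fluctuations of stochastic particle systems: the role of conserved quantities, \emph{Ann. Probab.} 12 (1984).

\bibitem[CF]{CF} A.~Clini and B.~Fehrman, A central limit theorem for nonlinear conservative SPDEs, arXiv:2310.19924.

\bibitem[DD]{DD} G.~Da Prato and A.~Debussche, Stochastic Cahn--Hilliard equation, \emph{Nonlinear Anal.} 26 (1996).

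\bibitem[DFG]{DFG} N.~Dirr, B.~Fehrman and B.~Gess, Conservative stochastic PDE and fluctuations of the symmetric simple exclusion process, arXiv:2012.02126.

\bibitem[FG]{FG} B.~Fehrman and B.~Gess, Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise, \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem[FR]{FR} J.~Fritz and B.~R\"udiger, Time dependent critical fluctuations of a one dimensional local mean field model, \emph{Probab. Theory Related Fields} 103 (1995).

\bibitem[FS]{FS} T.~Funaki and H.~Spohn, Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model, \emph{Comm. Math. Phys.} 185 (1997).

\bibitem[GK]{GK} I.~Gy\"ongy and N.~Krylov, Existence of strong solutions for It\^o's stochastic equations via approximations, \emph{Probab. Theory Related Fields} 105 (1996).

\bibitem[GLP]{GLP} G.~Giacomin, J.~L.~Lebowitz and E.~Presutti, Deterministic and stochastic hydrodynamic equations arising from simple microscopic model systems, in \emph{Stochastic Partial Differential Equations: Six Perspectives}, Math. Surveys Monogr. 64, Amer. Math. Soc., 1999.

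\bibitem[GMW]{GMW} P.~Grazieschi, K.~Matetski and H.~Weber, The dynamical Ising--Kac model in 3D converges to $\Phi^4_3$, \emph{Probab. Theory Related Fields} 191 (2025).

\bibitem[HX]{HX} M.~Hairer and W.~Xu, Large-scale behavior of three-dimensional continuous phase coexistence models, \emph{Comm. Pure Appl. Math.} 71 (2018).

\bibitem[Ib]{Ib} M.~Iberti, PhD thesis, University of Warwick, 2018.

\bibitem[KLR]{KLR} V.~Konarovskyi, T.~Lehmann and M.-K.~von Renesse, Dean--Kawasaki dynamics: ill-posedness vs.\ triviality, \emph{Electron. Commun. Probab.} 24 (2019).

\bibitem[Kr]{Kr} N.~V.~Krylov, A relatively short proof of It\^o's formula for SPDEs and its applications, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013).

\bibitem[MW]{MW} J.-C.~Mourrat and H.~Weber, Convergence of the two-dimensional dynamic Ising--Kac model to $\Phi^4_2$, \emph{Comm. Pure Appl. Math.} 70 (2017).

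\bibitem[Nu]{Nu} D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem[Wu]{Wu} Z.~Wu, Fluctuating hydrodynamics of the Ising--Kac--Kawasaki model and nonlinear fluctuations near criticality, arXiv:2511.15263.

\bibitem[WWZ]{WWZ} L.~Wang, Z.~Wu and R.~Zhang, Well-posedness of Dean--Kawasaki equation with singular interactions, arXiv:2207.12774.

\bibitem[Zh]{Zh} Q.~Zhang, Stochastic Cahn--Hilliard equations from one-dimensional Ising--Kac--Kawasaki dynamics, arXiv:2603.29923.

\end{thebibliography}

\end{document}
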